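\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}

\title[Cycles of Mallows permutations]{A short elementary proof of the limit theorems for cycles of Mallows permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For fixed $q<1$, the cycle counts of a Mallows permutation are asymptotically jointly Gaussian. For fixed $q>1$ the same holds for the even cycles, while the odd cycle counts converge without normalization along even and along odd sizes. We give one short proof of these theorems of He, M\"uller and Verstraaten, using only finite permutations. It needs no infinite Mallows model, no return-time estimates and no limit theorem from renewal theory.
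\end{abstract}

\maketitle

\section{Introduction}

Fix $q>0$ with $q\ne1$. Let $w_n\in S_n$ be Mallows distributed: $\P(w_n=w)$ is proportional to $q^{\inv(w)}$, where $\inv$ counts inversions. Let $C_i(w)$ be the number of $i$-cycles of $w$, and let $C=\sum_iC_i$. To treat both regimes together, put
\[
d=1\quad\text{if }q<1,\qquad\qquad d=2\quad\text{if }q>1.
\]

\begin{theorem}\label{main}
\textup{(a)} There are constants $\alpha_i>0$ and $\beta_{ij}$ $(i,j\ge1)$, depending only on $q$, such that for fixed $i,j$,
\[
\E C_{di}(w_n)=\alpha_in+O(1),\qquad
\Cov\bigl(C_{di}(w_n),C_{dj}(w_n)\bigr)=\beta_{ij}n+O(\sqrt n).
\]
The sequence $\bigl((C_{di}(w_n)-\alpha_in)/\sqrt n\bigr)_{i\ge1}$ converges in distribution, in the product topology, to a centered Gaussian sequence with covariances $\beta_{ij}$. Every matrix $(\beta_{ij})_{i,j\le N}$ is positive definite; in particular $\beta_{ii}>0$.

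\textup{(b)} With $\alpha=\sum_i\alpha_i$ and a constant $\beta>0$,
\[
\E C(w_n)=\alpha n+O(1),\qquad \Var C(w_n)=\beta n+O(\sqrt n),\qquad
\frac{C(w_n)-\alpha n}{\sqrt{\beta n}}\Rightarrow N(0,1).
\]

\textup{(c)} Let $q>1$. There are finite random permutations $w^{\rm even}$ and $w^{\rm odd}$, with the explicit laws \eqref{corelaw}, such that $(C_{2i+1}(w_n))_{i\ge0}$ converges in distribution to $(C_{2i+1}(w^{\rm even}))_{i\ge0}$ along even $n$, and to $(C_{2i+1}(w^{\rm odd}))_{i\ge0}$ along odd $n$. The convergence holds in total variation and for all joint moments.
\end{theorem}

This contains Theorems 1.1 and 1.2 of He \cite{He}, with one necessary correction. Those statements print ``$\beta_{ij}>0$'' for all $i,j$, although their proofs address only $i=j$. Positivity of all the entries is false for every $q\neq 1$ (Remark~\ref{sign}), and it is not asserted in the corresponding theorems of \cite{HMV}.

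\subsection*{Previous proofs}
The limit theorems were found by He \cite{He} and independently by M\"uller and Verstraaten, and were published jointly in \cite{HMV}. Earlier, for $q<1$, Gladkich and Peled \cite{GP} found the order of the expected number of cycles, and Pitman and Tang \cite{PT} proved a law of large numbers.

The two proofs we know both follow the regenerative method of Basu and Bhatnagar \cite{BB}. He embeds $w_n$ in the one-sided or two-sided infinite Mallows permutation of Gnedin and Olshanski \cite{GO10,GO12}. He bounds the moments of the regeneration times by studying return times of a pair of Markov chains, and then applies Smith's limit theorems for regenerative processes \cite{Smith}. In \cite{HMV} the permutation is cut from the outside in when $q>1$. There the Gaussian limits come from the Gut--Janson theorem on stopped random walks \cite{GJ}, and the odd cycles are treated separately, by approximation with the two-sided infinite model. That paper also has further results which we do not consider, for instance that the two limits in (c) differ.

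\subsection*{What is new}
Our contribution is the proof. We keep the decomposition into blocks and replace each of the three substantial inputs above by a short computation.
\begin{itemize}
\item The return-time estimates are replaced by a geometric series, which gives exponential moments (Lemma~\ref{tails}).
\item The regenerative limit theorems are replaced by one inequality, \eqref{key}, proved by induction on $n$. It gives the mean, the variance and the Gaussian limit together.
\item The two-sided infinite model is replaced by an exact formula, \eqref{coreexact}, for the law of the central part of $w_n$.
\end{itemize}
The only probabilistic theorems we quote are L\'evy's continuity theorem and the Cram\'er--Wold device. The error terms, the positive definiteness and the closed form \eqref{corelaw}, none of which is stated in \cite{He}, come at no extra cost. So does He's extension to general additive statistics (Remark~\ref{general}).

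Several ideas are borrowed. The cuts are those of \cite{BB} for $q<1$ and of \cite{HMV} for $q>1$. For $q<1$, the law of a block and the identity $U=1+FU$ below appear in \cite{PT}. Lemma~\ref{tails} uses a standard manipulation of decreasing renewal sequences, and its bound for blocks is an easy case of Kendall's theorem \cite{Kendall}. The induction is in the spirit of Lindeberg's method for martingales; see \cite{AM} for related limit theorems for decreasing Markov chains. No result of these papers is assumed.

\section{Blocks and cores}

We allow the empty permutation $\varnothing\in S_0$, and write $|w|=n$ for $w\in S_n$.

\subsection*{Weights}
Let $p=\min(q,1/q)$. Let $I(w)$ be the number of inversions of $w$ if $q<1$, and the number of non-inversions, $\binom{|w|}2-\inv(w)$, if $q>1$. Put
\[
\wt(w)=(1-p)^{|w|}p^{I(w)},\qquad z_n=\sum_{w\in S_n}\wt(w)=\prod_{j=1}^n(1-p^j).
\]
The product formula holds because the $n$ ways of inserting the value $n$ into a permutation of size $n-1$ increase $I$ by $0,1,\dots,n-1$. In both regimes $\P(w_n=w)=\wt(w)/z_n$. Also
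\begin{equation}\label{z}
z_0=1,\qquad 0\le z_{n-1}-z_n\le p^n,\qquad z_\infty:=\lim_n z_n>0.
\end{equation}

\subsection*{Cuts}
An integer $k$ with $0\le k\le n/d$ is a \emph{cut} of $w\in S_n$ if
\begin{itemize}
\item for $q<1$: $w$ maps $\{1,\dots,k\}$ onto itself;
\item for $q>1$: $w$ interchanges the sets $\{1,\dots,k\}$ and $\{n-k+1,\dots,n\}$.
\end{itemize}
The $dk$ points named here form an invariant set. So $w$ restricts to a permutation $s$ of this set and a permutation $v$ of its complement. We relabel both sets in increasing order and write $w=s*v$.

Call $s\in S_{dk}$ a \emph{shell} if $k$ is a cut of $s$. For $q<1$ every permutation is a shell, and $s*v$ is $s$ followed by $v$. For $q>1$ a shell is a permutation that interchanges its two halves, and $s*v$ is obtained by inserting $v$ between them. In both cases all cycle lengths of a shell are multiples of $d$. The map $(s,v)\mapsto s*v$ is a bijection from $\{\text{shells of size }dk\}\times S_{n-dk}$ onto the set of $w\in S_n$ having the cut $k$.

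A pair of points with one in $s$ and one in $v$ never contributes to $I(s*v)$. Hence
\begin{equation}\label{mult}
\wt(s*v)=\wt(s)\wt(v),\qquad C_i(s*v)=C_i(s)+C_i(v).
\end{equation}
For $q>1$, a shell of size $2k$ is given by two arbitrary elements of $S_k$, one for each half, and pairs from different halves do not contribute to $I$. So in both regimes
\begin{equation}\label{shells}
\text{the shells of size $dk$ have total weight }z_k^d.
\end{equation}

A \emph{block} is a shell with exactly one positive cut. A \emph{core} is a permutation with no positive cut; for $q<1$ the only core is $\varnothing$. If $|s|=dk$, the cuts of $s*v$ are the cuts of $s$ together with the numbers $k+j$, where $j$ is a cut of $v$. Splitting at the smallest positive cut, or at the largest cut, therefore gives the following.
\begin{itemize}
\item[(F1)] Every permutation is either a core or, in a unique way, $b*v$ with $b$ a block. Moreover, $b*v$ is a shell if and only if $v$ is.
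\item[(F2)] Every permutation is, in a unique way, $s*c$ with $s$ a shell and $c$ a core.
\end{itemize}
For example, if $q>1$ then $53241=21*213$, where $21$ is a block and $213$ is a core.

\begin{lemma}\label{tails}
Let $F(x)=\sum_{\text{blocks }b}\wt(b)x^{|b|}$ and $G(x)=\sum_{\text{cores }c}\wt(c)x^{|c|}$. Then $F(1)=1$, and $F(r)+G(r)<\infty$ for some $r>1$.
\end{lemma}

\begin{proof}
Let $U=\sum_{k\ge0}z_k^dx^{dk}$ and $Z=\sum_{n\ge0}z_nx^n$ be the corresponding series for shells and for all permutations. By (F1) and \eqref{mult}, $U=1+FU$ and $Z=G+FZ$ as formal power series. Write
\[
(1-x^d)U=1-D,\qquad D=\sum_{k\ge1}(z_{k-1}^d-z_k^d)\,x^{dk}.
\]
Since $1-F=1/U$ and $G=(1-F)Z$, we get
\begin{equation}\label{geom}
1-F=(1-x^d)\sum_{j\ge0}D^j,\qquad G=\bigl[(1-x^d)Z\bigr]\sum_{j\ge0}D^j.
\end{equation}
By \eqref{z}, both $D$ and $(1-x^d)Z$ have radius of convergence greater than $1$, the coefficients of $D$ are nonnegative, and $D(1)=1-z_\infty^d<1$. Choose $r>1$, smaller than both radii, with $D(r)<1$. Then every factor on the right-hand sides of \eqref{geom} converges absolutely at $r$, and hence so do $F$ and $G$. Putting $x=1$ gives $F(1)=1$.
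\end{proof}

We may therefore define a random block $B$ by $\P(B=b)=\wt(b)$. All moments of $|B|$ are finite.

\section{Additive statistics}

For a nonempty permutation $w$, define its \emph{first layer} and its \emph{remainder} to be $b$ and $v$ if $w=b*v$ as in (F1), and to be $w$ and $\varnothing$ if $w$ is a core. Let $L_n$ be the first layer of $w_n$. A real function $h$ on $\bigcup_nS_n$ has \emph{polynomial growth} if $|h(w)|$ is bounded by a polynomial in $|w|$.

\begin{lemma}\label{layer}
Given $L_n=\ell$, the remainder of $w_n$ has the law of $w_{n-|\ell|}$. For every $h$ of polynomial growth,
\[
\sum_{n\ge1}\bigl|\E h(L_n)-\E h(B)\bigr|<\infty.
\]
\end{lemma}

\begin{proof}
For a block $b$ of size $m\le n$ and $v\in S_{n-m}$, we have $\P(w_n=b*v)=\wt(b)\wt(v)/z_n$. This proves the first claim for blocks, and for cores it is trivial. It also gives $\P(L_n=b)=\wt(b)z_{n-m}/z_n$ for all $n\ge1$, if we set $z_j=0$ for $j<0$. By telescoping,
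\[
\sum_{n\ge1}|z_{n-m}-z_n|=\sum_{n=1}^{m-1}z_n+\sum_{j=0}^{m-1}(z_j-z_\infty)\le2m.
\]
Hence every block $\ell$ satisfies
\[
\sum_{n\ge1}\bigl|\P(L_n=\ell)-\P(B=\ell)\bigr|\le\frac{2|\ell|\wt(\ell)}{z_\infty}.
\]
So does every nonempty core $\ell$, since the left side is then $\wt(\ell)/z_{|\ell|}$. Multiply by $|h(\ell)|$ and sum over $\ell$. The sum is finite by Lemma~\ref{tails}.
\end{proof}

Call $X\colon\bigcup_nS_n\to\mathbb R$ \emph{additive} if $X(s*v)=X(s)+X(v)$ for every shell $s$ and every permutation $v$. This forces $X(\varnothing)=0$.

\begin{proposition}\label{clt}
Let $X$ be additive and of polynomial growth, and put
\[
\alpha_X=\frac{\E X(B)}{\E|B|},\qquad \sigma_X^2=\frac{\E\bigl[(X(B)-\alpha_X|B|)^2\bigr]}{\E|B|}.
\]
Then $\E X(w_n)=\alpha_Xn+O(1)$, $\Var X(w_n)=\sigma_X^2n+O(\sqrt n)$, and
\[
(X(w_n)-\alpha_Xn)/\sqrt n\Rightarrow N(0,\sigma_X^2).
\]
\end{proposition}

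\begin{proof}
Replacing $X(w)$ by $X(w)-\alpha_X|w|$, we may assume $\alpha_X=0$. With $\sigma=\sigma_X$ we then have $\E X(B)=0$ and $\E[X(B)^2-\sigma^2|B|]=0$.

\smallskip\noindent\emph{Step 1: center each layer.} For $n\ge1$ put
\[
T_n=|L_n|,\qquad a_n=\E X(L_n),\qquad Y_n=X(L_n)-a_n,\qquad \varepsilon_n=\E[Y_n^2-\sigma^2T_n].
\]
Note that $\varepsilon_n=\E[X(L_n)^2-\sigma^2|L_n|]-a_n^2$. So Lemma~\ref{layer} gives $A:=\sum|a_n|<\infty$ and $\sum|\varepsilon_n|<\infty$. It also shows that each moment of $T_n$ and of $|Y_n|$ is bounded in $n$.

Define $M(\varnothing)=0$ and, recursively,
\[
M(w)=X(\ell)-a_{|w|}+M(v),
\]
where $\ell$ and $v$ are the first layer and the remainder of $w$. Since $X(w)=X(\ell)+X(v)$ and $|v|<|w|$, induction gives
\begin{equation}\label{close}
|X(w)-M(w)|\le\sum_{j=1}^{|w|}|a_j|\le A.
\end{equation}

\smallskip\noindent\emph{Step 2: one inequality.} Let $\varphi_n=\E e^{\ii tM(w_n)}$ and $\gamma_n=e^{-\sigma^2t^2n/2}$. We claim that, for some constant $K$,
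\begin{equation}\label{key}
|\varphi_n-\gamma_n|\le K\bigl(t^2+n|t|^3\bigr)\qquad\text{for all }n\ge0\text{ and }t\in[-1,1].
\end{equation}
For $n\ge1$, conditioning on $L_n$ gives $\varphi_n=\E[e^{\ii tY_n}\varphi_{n-T_n}]$ by Lemma~\ref{layer}. Put $\xi=\ii tY_n+\sigma^2t^2T_n/2$, so that $e^{\ii tY_n}\gamma_{n-T_n}=\gamma_ne^\xi$. Then
\[
\varphi_n-\gamma_n=\E\bigl[e^{\ii tY_n}(\varphi_{n-T_n}-\gamma_{n-T_n})\bigr]+\gamma_n\E[e^\xi-1].
\]
As $0\le\operatorname{Re}\xi\le\sigma^2t^2n/2$, Taylor's formula gives $\gamma_n|e^\xi-1-\xi-\xi^2/2|\le|\xi|^3/6$. Since $\E Y_n=0$ and the moments of $Y_n$ and $T_n$ are bounded,
\[
\E[\xi+\xi^2/2]=-\varepsilon_nt^2/2+O(|t|^3),\qquad \E|\xi|^3=O(|t|^3),
\]
uniformly in $n$ and $|t|\le1$. As $T_n\ge1$, it follows that for some constant $K'$,
\[
|\varphi_n-\gamma_n|\le\max_{0\le j<n}|\varphi_j-\gamma_j|+|\varepsilon_n|t^2+K'|t|^3.
\]
Starting from $\varphi_0=\gamma_0=1$, induction gives $|\varphi_n-\gamma_n|\le t^2\sum_{j=1}^n|\varepsilon_j|+K'n|t|^3$. This proves \eqref{key}.

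\smallskip\noindent\emph{Step 3: two limits.} Take $t=u/\sqrt n$ in \eqref{key}, with $u$ fixed, and let $n\to\infty$. By L\'evy's theorem, $M(w_n)/\sqrt n\Rightarrow N(0,\sigma^2)$.

Next fix $n$ and let $t\to0$. Since $M(w_n)$ takes finitely many values,
\[
\varphi_n-\gamma_n=\ii t\,\E M(w_n)-\tfrac12t^2\bigl(\E[M(w_n)^2]-\sigma^2n\bigr)+o(t^2).
\]
So \eqref{key} forces $\E M(w_n)=0$ and $|\Var M(w_n)-\sigma^2n|\le2K$.

By \eqref{close}, $X(w_n)/\sqrt n$ has the same Gaussian limit, $|\E X(w_n)|\le A$, and the standard deviations of $X(w_n)$ and $M(w_n)$ differ by at most $A$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Parts (a) and (b)}
Let $X=\sum_j\theta_jC_j$, where $(\theta_j)$ is a bounded real sequence. By \eqref{mult}, $X$ is additive, and $|X(w)|\le|w|\sup_j|\theta_j|$. So Proposition~\ref{clt} applies. Put
\[
\alpha_i=\frac{\E C_{di}(B)}{\E|B|},\qquad V_i=C_{di}(B)-\alpha_i|B|,\qquad \beta_{ij}=\frac{\E[V_iV_j]}{\E|B|},\qquad\beta=\sigma_C^2.
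\]
For a finite sum $X=\sum_iu_iC_{di}$ we have $\alpha_X=\sum_iu_i\alpha_i$ and $\sigma_X^2=\sum_{i,j}u_iu_j\beta_{ij}$. This gives the means in (a), the covariances by polarization, and the joint Gaussian limit by the Cram\'er--Wold device. For $X=C$ we have $C(B)=\sum_iC_{di}(B)$, because $B$ is a shell. Hence $\alpha_C=\sum_i\alpha_i$, and the asymptotics in (b) follow.

It remains to prove positivity. For each $k\ge1$ there is a shell $b_k$ of size $dk$ consisting of a single cycle. For $q<1$ take any $k$-cycle, and for $q>1$ take
\[
1\mapsto k+1\mapsto2\mapsto k+2\mapsto\dots\mapsto k\mapsto2k\mapsto1.
\]
It has no nonempty proper invariant set, so it is a block, and $\P(B=b_k)>0$. Thus $\alpha_k>0$.

Now suppose that $X=\sum_j\theta_jC_j$ has $\sigma_X=0$. Then $X(B)=\alpha_X|B|$ almost surely, so $\theta_{dk}=X(b_k)=\alpha_X\,dk$ for all $k$. Since $(\theta_j)$ is bounded, $\alpha_X=0$, and so every $\theta_{dk}$ is zero. Therefore $\beta>0$, and $\sum_{i,j} u_iu_j\beta_{ij}>0$ for every nonzero finite sequence $(u_i)$.

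\subsection*{Part (c)}
Let $q>1$, and write $w_n=s*\kappa_n$ as in (F2), with $\kappa_n$ a core. Shells have no odd cycles, so $C_{2i+1}(w_n)=C_{2i+1}(\kappa_n)$ for all $i$. Also $|\kappa_n|\equiv n\pmod 2$. For a core $c$ with $n-|c|=2k\ge0$, \eqref{mult} and \eqref{shells} give
\begin{equation}\label{coreexact}
\P(\kappa_n=c)=\wt(c)\,\frac{z_k^2}{z_n}.
\end{equation}
This is at most $\wt(c)/z_\infty$, and it tends to $z_\infty\wt(c)$ as $n\to\infty$ with the parity of $|c|$. Since $G(r)<\infty$, dominated convergence gives, along either parity,
\[
\sum_{\text{cores }c:\ |c|\equiv n\ (\mathrm{mod}\ 2)}r^{|c|}\,\bigl|\P(\kappa_n=c)-z_\infty\wt(c)\bigr|\longrightarrow0.
\]
In particular the masses
\begin{equation}\label{corelaw}
z_\infty\wt(c)=(1-q^{-1})^{|c|}\,q^{\inv(c)-\binom{|c|}2}\prod_{j\ge1}(1-q^{-j})
\end{equation}
sum to $1$ over the cores of even size (including $\varnothing$), and also over the cores of odd size. Let $w^{\rm even}$ and $w^{\rm odd}$ have these two laws. Then $\kappa_n$ converges to them in total variation along even and odd $n$ respectively. Since $r>1$, the expectation of every function of polynomial growth converges too. This proves (c).\qed

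\section{Two remarks}

\begin{remark}[Signs of the covariances]\label{sign}
Since $\sum_jdj\,C_{dj}(B)=|B|$, we have $\sum_jdj\,\alpha_j=1$. Hence $\sum_jdj\,V_j=0$ and $\sum_jdj\,|V_j|\le2|B|$. Multiplying by $V_i$ and using Fubini's theorem gives
\[
\sum_{j\ge1}j\,\beta_{ij}=0\qquad\text{for every }i.
\]
As $\beta_{ii}>0$, every row of $(\beta_{ij})$ has a negative entry. So the inequalities $\beta_{ij}>0$ and $\beta'_{ij}>0$ in \cite{He} cannot hold for all pairs $i,j$.
\end{remark}

\begin{remark}[General statistics]\label{general}
Our additive functions are the ``additive'' (for $q<1$) and ``anti-additive'' (for $q>1$) functions of \cite[Remarks 1.4 and 5.2]{He}. Thus Proposition~\ref{clt}, with the Cram\'er--Wold device for vector-valued functions, also proves the extension stated there, under the same growth hypothesis. We have $\sigma_X>0$ unless $X(b)$ is proportional to $|b|$ on blocks, and in particular whenever $X$ is nonconstant on the blocks of some size. If $\sigma_X=0$, then $X(w_n)-\alpha_Xn$ is zero for $q<1$. For $q>1$ it equals $X(\kappa_n)-\alpha_X|\kappa_n|$, which converges in distribution along each parity as in part (c).
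\end{remark}

\end{document}
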